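\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\Dm}{\mathcal D}
\newcommand{\HH}{\mathsf H}
\newcommand{\C}{\mathbb C}
\newcommand{\FL}{F_{\rm L}}
\newcommand{\FR}{F_{\rm R}}
\renewcommand{\arraystretch}{1.25}

\title{The Green's Basis as an On-shell Basis, and a Complete Set of the Dimension-9 Green's Basis Operators in the Standard Model Effective Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for operators with four or more fields, the off-shell Green's basis of a four-dimensional gauge theory is the on-shell basis of an auxiliary massless theory whose extra fields are the iterated equations of motion. We give the independent off-shell Lorentz structures of every class, at any mass dimension, as an explicit set of monomials, so that no over-complete set has to be reduced. With four or more fields the basis consists of the physical basis and of operators proportional to the equations of motion. We then construct a complete and independent Green's basis at dimension 9 in the Standard Model effective field theory (SMEFT), for any number of generations. It has $560+710$ (on-shell + off-shell) operators for one generation and $90456+47772$ for three.
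\end{abstract}

\tableofcontents

\section{Introduction}

If new particles are much heavier than the electroweak scale, their effects are described by the Standard Model effective field theory (SMEFT),
\begin{equation}
\mathcal L_{\rm SMEFT}=\mathcal L_{\rm SM}+\sum_{\Dm>4}\Lambda^{4-\Dm}\sum_i C_i^{(\Dm)}\mathcal O_i^{(\Dm)} .
\end{equation}
Operators of mass dimension $\Dm$ are related by integration by parts (IBP), the covariant derivative commutator (CDC), the Bianchi and Schouten identities, and the equations of motion (EOM). Removing all these redundancies gives an \emph{on-shell basis}. Removing all but the EOM gives a \emph{Green's basis}, which is the one needed to match and renormalize off-shell Green's functions.

On-shell bases are known at dimensions 5 to 8~\cite{Weinberg,Warsaw,Lehman,LiaoMa7,Li8,Murphy}, at dimension 9~\cite{Li9,LiaoMa9}, and up to dimension 12~\cite{Harlander}. The highest orders rely on a closed formula: the independent Lorentz structures are labelled by semi-standard Young tableaux (SSYT)~\cite{HM,Li8,Li9,ABC}.

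Green's bases are less advanced. They have been given at dimension 6~\cite{Gherardi}, at dimension 7~\cite{Zhang,LRY}, for the bosonic operators of dimension 8~\cite{Chala}, and for all of dimension 8 by Ren and Yu~\cite{RenYu}. The last work regards the on-shell tableaux as unavailable off shell. It generates an over-complete set and reduces it by linear algebra, an algorithm that can in principle be run at any dimension. Off-shell operators can also be counted without being constructed~\cite{HLMM,Fonseca,Cao}. To our knowledge no complete Green's basis has been published beyond dimension 8, although one-loop matching onto dimension 9 has begun~\cite{Esser}.

In this work we show that the on-shell tableaux do solve the off-shell problem. We treat $D^2\phi$, $\slashed D\psi$, $D^\nu F_{\nu\mu}$ and their iterates as new massless fields, with $D^\nu F_{\nu\mu}$ behaving as the gradient of a Goldstone boson. The results are the following.
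\begin{itemize}
\item With $N\ge4$ fields, the on-shell basis of the enlarged theory is a Green's basis of the original one (theorem~\ref{th:main}). The bound on $N$ is sharp.
\item The Lorentz structures of every class are given in closed form at every dimension (theorems~\ref{th:ssyt} and~\ref{th:pivot}).
\item The SMEFT Green's basis at dimension 9 is given in full, with its gauge tensors and independent flavor components (theorem~\ref{th:nine}).
\end{itemize}

Several ingredients come from earlier work. Splitting an off-shell field into massless ones is the analogue of the high-energy limit of a massive particle, which has been used to construct and count massive operator bases~\cite{Dong,Graf,Ni}. The homological treatment of total derivatives is standard~\cite{BBH,HLMM}. The soft condition for Goldstone bosons was imposed on the tableau basis in Ref.~\cite{Sun} by solving linear equations. Here it becomes a selection rule whenever three other fields are present.

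Section~\ref{sec:blocks} introduces the auxiliary fields and the lemmas on total derivatives. Section~\ref{sec:constr} gives the construction at any dimension. Section~\ref{sec:nine} lists the dimension-9 operators, with their statistics in table~\ref{tab:stat}, and section~\ref{sec:con} concludes. All results are derived by hand.

\section{Building Blocks and Towers of Massless Fields}\label{sec:blocks}

We work in exactly four dimensions, with a compact gauge group, complex coefficients and $\Dm>4$. The \emph{matter fields} are scalars $\phi$ and Weyl spinors $\psi,\psi^\dagger$. Operators are gauge- and Lorentz-invariant polynomials in the matter fields, the field strengths $F$, and their covariant derivatives. A Green's basis is a basis of the operators modulo $D_\mu V^\mu$, with $V^\mu$ a gauge-invariant polynomial. A \emph{type} is a list of $N$ fields together with a number $n_D$ of derivatives, and a \emph{class} is a type with the gauge quantum numbers forgotten. Unlike Ref.~\cite{RenYu}, we do not split $F$ into its chiral parts $\FL,\FR$ when defining types.

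\subsection{Tower Fields}

Let $R=\C[P_\mu]$ with $P_\mu=i\partial_\mu$. The derivatives of a field $\Phi$ at zero gauge coupling span an $R$-module $M_\Phi$, on which we suppress gauge and flavor indices. For a matter field, $M_\Phi$ is freely generated by the components of $\Phi$. For a gauge field, $M_F$ is the submodule of $R\otimes\{A_\mu\}$ generated by $F_{\mu\nu}=P_\mu A_\nu-P_\nu A_\mu$. By the Poincar\'e lemma its relations are generated by the Bianchi identity, and the sequence
\begin{equation}\label{eq:poincare}
0\to M_F\to R\otimes\{A_\mu\}\xrightarrow{\;A_\mu\mapsto P_\mu\;}R\to\C\to0
\end{equation}
is exact.

Let $S_h$ be the span of the monomials in $\lambda_\alpha,\tilde\lambda_{\dot\alpha}$ with $\deg\tilde\lambda-\deg\lambda=2h$, on which $P_{\alpha\dot\alpha}$ acts as $\lambda_\alpha\tilde\lambda_{\dot\alpha}$. The amplitude-operator correspondence~\cite{HM,Li9} states that $M_\phi$, $M_\psi$, $M_{\psi^\dagger}$ and $M_F$, divided by the derivatives of the free EOM, are $S_0$, $S_{-1/2}$, $S_{1/2}$ and $S_{-1}\oplus S_{1}$ respectively. We also need the submodule $S_0^+\subset S_0$ of polynomials without constant term. It describes a massless scalar that always carries a derivative.

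For $r,w\ge0$ we define the \emph{tower fields}
\begin{equation}\label{eq:tower}
\begin{array}{l|c|l}
\text{tower field}&\text{weight}&\text{module}\\\hline
\phi^{(2r)}=(P^2)^r\phi&2r&S_0\\
\psi^{(w)}=\slashed P^{\,w}\psi&w&S_{-1/2}\ (w\text{ even}),\quad S_{1/2}\ (w\text{ odd})\\
F_{\rm L/R}^{(2r)}=(P^2)^rF_{\rm L/R}&2r&S_{\mp1}\\
J_\mu^{(2r+1)}=(P^2)^rP^\nu F_{\nu\mu}&2r+1&S_0^+
\end{array}
\end{equation}
and $\psi^{\dagger(w)}$ likewise, with the opposite helicities. The fields $J^{(w)}$ are called \emph{currents}, and $J\equiv J^{(1)}$.

\begin{lemma}\label{lem:tower}
Let $M^w\subset M_\Phi$ be generated by the tower fields of weight at least $w$. Then $M^w/M^{w+1}$ is the direct sum of the modules listed in eq.~\eqref{eq:tower} at weight $w$.
\end{lemma}

\begin{proof}
Multiplication by $P^2$ is injective on $M_\Phi$, and $\slashed P$ is injective on a free spinor module because $\slashed P^{\,2}=P^2$. For a matter field each $M^w$ is therefore freely generated by one tower field, and the next tower field is its free EOM. The claim then follows from the amplitude-operator correspondence.

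For a gauge field,
\begin{equation}\label{eq:J}
P^\mu J_\mu=0,\qquad P_\mu J_\nu-P_\nu J_\mu=P^2F_{\mu\nu}.
\end{equation}
Thus $M^1$ is generated by $J$ and $M^{w+2}=P^2M^w$, so it suffices to treat $w=0,1$. The case $w=0$ is again the correspondence. In $M^1/M^2$ the divergence and the curl of $J$ vanish, so this module is spanned by the symmetric traceless tensors $P_{(\mu_1}\cdots P_{\mu_{m-1}}J_{\mu_m)}$ with $m\ge1$. Now set $P=\lambda\tilde\lambda$ in $R\otimes\{A_\mu\}$. This annihilates $M^2$ and sends these tensors to $-P_{\mu_1}\cdots P_{\mu_m}(P\cdot A)$. It therefore identifies $M^1/M^2$ with $S_0^+\,(P\cdot A)\cong S_0^+$.
\end{proof}

A \emph{letter} of a tower field is the part of its $m$th derivative, $m\ge0$, that is symmetric in all undotted and in all dotted indices. By lemma~\ref{lem:tower}, the letters decompose $M_\Phi$ into irreducible Lorentz representations.

\subsection{Total Derivatives}

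On a tensor product $\X$ of such modules, $P$ acts as the total momentum. Let $\HH_q(\X)$ be the Koszul homology, that is, the homology of $\Lambda^q\C^4\otimes\X$ under contraction with $P$. Then $\HH_0(\X)=\X/P\X$ implements the IBP, and $\HH_1(\X)$ consists of the conserved currents modulo those of the form $P_\nu T^{[\mu\nu]}$. We write $\B(\X)$ for the Lorentz singlets in $\HH_0(\X)$.

We use three standard facts~\cite{Eisenbud}. A short exact sequence of modules gives a long exact sequence in homology. A graded module that is bounded below is free if and only if $\HH_1=0$, and then $\HH_q=0$ for all $q>0$. If four elements of a polynomial ring vanish on a set of codimension $c$, their Koszul homology vanishes for $q>4-c$.

\begin{lemma}\label{lem:vanish}
Let $\X$ be a tensor product of $N$ graded modules, each bounded below.
\begin{enumerate}
\item[(a)] If $\X=(R\otimes U)\otimes\Y$ has a free factor, then $\X$ is free and $\HH_0(\X)\cong U\otimes\Y$.
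\item[(b)] If three of the factors are of the form $S_h$, then $\X$ is free.
\item[(c)] If every factor is an $S_h$ or $S_0^+$, then $\HH_q(\X)=0$ for $q>\max(0,4-N)$.
\item[(d)] If every factor is an $M_\Phi$, then $\HH_1(\X)$ contains no Lorentz singlet.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A polynomial $f$ in the total momentum sends $u\otimes y$ to $(fu)\otimes y$ plus terms of higher degree in $\Y$. The map $R\otimes(U\otimes\Y)\to\X$ is therefore unitriangular in each total degree, hence bijective.

(b) A product of $\ell$ modules $S_h$ is a direct summand of the polynomial ring in two $2\times\ell$ matrices $\lambda,\tilde\lambda$, with $P=\lambda\tilde\lambda^{T}$. The part of the locus $P=0$ on which $\lambda$ has rank $\rho$ has codimension $(2-\rho)(\ell-\rho)+2\rho$. The minimum over $\rho$ is $c=2,3,4$ for $\ell=1,2,3$. For $\ell=3$ the product is thus free, and (a) takes care of the remaining factors.

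(c) We use induction on the number of factors $S_0^+$. If there are none, the claim follows from the values of $c$ and from (b), and it is trivial for $N=0$. Otherwise, the sequence
\begin{equation}\label{eq:soft}
0\to S_0^+\otimes\Y\to S_0\otimes\Y\to\Y\to0
\end{equation}
gives an exact sequence $\HH_{q+1}(\Y)\to\HH_q(S_0^+\otimes\Y)\to\HH_q(S_0\otimes\Y)$. For $q>\max(0,4-N)$ both ends vanish by induction, since $\Y$ has $N-1$ factors.

(d) If there is a matter field, use (a). Otherwise tensor eq.~\eqref{eq:poincare} with any module $\Y$. The two middle terms are free by (a), so $\HH_q(M_F\otimes\Y)\cong\HH_{q+2}(\Y)$ for $q\ge1$. Hence $\HH_1(M_F^{\otimes N})\cong\HH_{2N+1}(\C)=\Lambda^{2N+1}\C^4$, which is a vector or zero.
\end{proof}

Part (d) is a form of the covariant Poincar\'e lemma~\cite{BBH}. It ensures that the CDC produces no hidden relation between types. For a type with $\X=\bigotimes_iM_{\Phi_i}$, restore the gauge and flavor indices on $\B(\X)$ and take the part that is gauge invariant and obeys Bose and Fermi statistics. We call this the \emph{space of the type}.

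\begin{lemma}\label{lem:cov}
Choose a basis of the space of each type of dimension $\Dm$, and replace $P$ by $iD$ in any order. The resulting operators form a Green's basis.
\end{lemma}

\begin{proof}
The leading part of a covariant polynomial with $N$ fields is its term of order $N$ in $\phi,\psi,\psi^\dagger,A$. By the CDC and the Bianchi identity, two such polynomials with equal leading parts differ by polynomials with more fields. Completeness follows by descending induction on $N$.

Suppose that a non-trivial combination of the chosen operators equals $D_\mu V^\mu$, and let $N_0$ be the smallest number of fields in the combination. If the leading part of $V^\mu$ has fewer than $N_0$ fields, it is conserved. By lemma~\ref{lem:vanish}(d) it equals $P_\nu T^{[\mu\nu]}$. After projection we may take $T$ to be Lorentz covariant, gauge invariant and of the correct statistics. Subtracting $iD_\nu T^{[\mu\nu]}$ from $V^\mu$ leaves $D_\mu V^\mu$ unchanged and raises the number of fields. We may therefore assume that $V^\mu$ has at least $N_0$ fields. The $N_0$-field part of the combination then vanishes in $\HH_0$, which contradicts the choice of the bases.
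\end{proof}

\section{On-shell Construction of the Green's Basis}\label{sec:constr}

\subsection{Tower Types}

A \emph{tower type} $t$ is obtained from a type by replacing each field by one of its tower fields. Let $w\le n_D$ be the sum of their weights and $\X_t$ the product of their modules. Then $\B(\X_t)$ is a space of on-shell Lorentz structures with $n_D-w$ momenta, one of which is contained in each current. In a tower type, two fields count as repeated only if they are the same tower field. Tower types that differ by a permutation of identical fields of the original type are identified.

\begin{theorem}\label{th:main}
Consider a type with $N\ge4$, or with three matter fields. For each of its tower types choose an on-shell operator basis, that is, a basis of the gauge-invariant part of $\B(\X_t)$ with the correct statistics. After the substitution of eq.~\eqref{eq:tower}, the union of these bases is a basis of the space of the type.
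\end{theorem}

\begin{proof}
Filter $\X=\bigotimes_iM_{\Phi_i}$ by the submodules $\X^w=\sum_{w_1+\dots+w_N=w}\bigotimes_iM^{w_i}_{\Phi_i}$. At fixed $n_D$ this filtration is finite. By lemma~\ref{lem:tower}, $\X^w/\X^{w+1}$ is the sum of the $\X_t$ over all assignments $t$ of tower fields with total weight $w$. Each has $\HH_1(\X_t)=0$ by lemma~\ref{lem:vanish}(b) or (c). Hence
\begin{equation}\label{eq:ses}
0\to\HH_0(\X^{w+1})\to\HH_0(\X^w)\to\bigoplus_t\HH_0(\X_t)\to0
\end{equation}
is exact. Its maps commute with the Lorentz group, the gauge group and the permutations of identical fields. These representations are completely reducible, so the sequence of invariants is exact as well. The permutation invariants of the sum over an orbit of assignments are the invariants of one member under its stabilizer, which permutes equal tower fields. The claim follows by descending induction on $w$.
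\end{proof}

The proof allows any representative in $\X^w$ of a given on-shell structure. In particular, the spinor indices on a differentiated tower field need not be symmetrized.

The tower types with $w=0$ give the usual on-shell basis. By eqs.~\eqref{eq:tower} and~\eqref{eq:J}, every other operator contains $\phi^{(2)}$, $\psi^{(1)}$, $\psi^{\dagger(1)}$ or $J$, possibly differentiated. We may replace these by the full EOM of the renormalizable theory. This only adds terms with more fields or, through masses, of lower dimension, so it is a triangular change of basis. After it, every operator with $w>0$ vanishes on the classical solutions. Hermitian conjugation maps tower types to tower types, so the basis of a conjugate type is obtained by conjugation.

The bound $N\ge4$ cannot be lowered. For a non-Abelian gauge field, eq.~\eqref{eq:J} gives
\begin{equation}
P_\mu\big(f^{ABC}\epsilon^{\mu\nu\rho\sigma}J^A_\nu J^B_\rho J^C_\sigma\big)=\tfrac32f^{ABC}\epsilon^{\mu\nu\rho\sigma}F^{(2)A}_{\mu\nu}J^B_\rho J^C_\sigma .
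\end{equation}
This is a relation at dimension 10 between two different tower types with $N=3$, namely $\FL^{(2)}J^2$ and $\FR^{(2)}J^2$.

\subsection{Lorentz Y-basis}

A monomial $\vev{a_1b_1}\cdots\vev{a_nb_n}[c_1d_1]\cdots[c_{\tilde n}d_{\tilde n}]$ is \emph{standard} if $a_m<b_m$, $c_m<d_m$, and each of the sequences $a,b,c,d$ is non-decreasing. For fixed letters, the standard monomials are a basis of the Lorentz singlets~\cite{Fulton}. We call a standard monomial \emph{admissible} if $n\tilde n=0$, or if
\begin{equation}\label{eq:adm}
\text{at most $k$ of the four labels $a_1,b_1,c_1,d_1$ are $\le k$,}\qquad k=1,2,3 .
\end{equation}
This is the condition that defines rational tableaux~\cite{Stembridge}.

\begin{theorem}\label{th:ssyt}
Let a tower type have at least three fields that are not currents, and give three of them the labels $1,2,3$. A basis of $\B(\X_t)$ is formed by the admissible monomials, with the required helicities and number of momenta, in which the label of every current occurs.
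\end{theorem}

\begin{proof}
Suppose first that there is no current. For $N\ge4$ we use the result of Refs.~\cite{HM,Li8,Li9}: a monomial basis is labelled by the SSYT with $\tilde n$ columns of height $N-2$ followed by $n$ columns of height 2. A column of the first kind that omits $c,d$ stands for $[cd]$, and a column $(a,b)$ of the second kind stands for $\vev{ab}$. Taking complements reverses the order of columns. The conditions within the two blocks therefore say that the monomial is standard, and the blocks meet at the columns of $[c_1d_1]$ and $\vev{a_1b_1}$. The condition there is that, for every $k$, the left column has at least as many entries $\le k$ as the right one. This is eq.~\eqref{eq:adm}, the cases $k\ge4$ being automatic.

For $N=3$, momentum conservation annihilates every product $\vev{ab}[cd]$ and imposes no relation among brackets of a single kind. This also agrees with eq.~\eqref{eq:adm}, which cannot hold for $k=3$.

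Now turn scalars into currents one at a time. Let $j\ge4$ be the next one, and let $\Y$ be the product of the other modules. By lemma~\ref{lem:vanish}(b), $\HH_1(\Y)=0$, so eq.~\eqref{eq:soft} gives
\begin{equation}
\B(S_0^+\otimes\Y)=\ker\big[\B(S_0\otimes\Y)\to\B(\Y)\big],
\end{equation}
where the map sets $\lambda_j=\tilde\lambda_j=0$. By induction, both spaces on the right have the stated bases. The map annihilates the basis monomials that contain $j$. It sends the others bijectively to the basis of $\B(\Y)$, because eq.~\eqref{eq:adm} is unaffected by deleting a label $j\ge4$. The monomials that contain $j$ are thus a basis of the kernel.
\end{proof}

As an example we take the class $\psi_1\psi_2\phi_3F_4D^2$, whose $\FL$ part is the main example of Ref.~\cite{RenYu}. Theorem~\ref{th:ssyt} gives directly
\begin{equation}\label{eq:example}
\begin{array}{c|l}
(w_1w_2w_3w_4)&\text{monomials}\\\hline
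(0000)&\vev{14}\vev{24}^2[24],\quad\vev{14}\vev{24}\vev{34}[34],\quad\vev{13}\vev{23}[34]^2\\
(0001)&\vev{12}\vev{34}[34],\quad\vev{13}\vev{24}[34]\\
(1000)&\vev{24}\vev{34}[13],\quad\vev{23}[14][34]\\
(0100)&\vev{14}\vev{34}[23],\quad\vev{13}[24][34]\\
(1001);\ (0101);\ (1100)&\vev{24}[14];\quad\vev{14}[24];\quad[14][24]\\
(2000),(0200),(0020),(0002)&\vev{14}\vev{24}\ \text{for each}
\end{array}
\end{equation}
For instance, $\vev{12}\vev{34}[34]$ at $(0001)$ is $(\psi_1\psi_2)D^\mu\phi_3\,D^\nu F_{4\nu\mu}$ up to a factor. There are 3 on-shell and 13 off-shell structures. The eight SMEFT types of this class thus have $104n_f^2$ off-shell operators, where $n_f$ is the number of generations. Ref.~\cite{RenYu} finds $(80+24)n_f^2$ for this class and $(64+40)n_f^2$ for its conjugate, which it has to list separately.

\subsection{Classes with Fewer than Three Matter Fields}

Theorems~\ref{th:main} and~\ref{th:ssyt} settle every class with at least three matter fields. In the other classes a tower type can have too many currents for theorem~\ref{th:ssyt}. We then combine the letters with two devices of Ref.~\cite{RenYu}: removing all derivatives from one field, and keeping $\FR$ on shell.

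Call the underived letters $\phi,\psi,\psi^\dagger,\FL$ of weight zero \emph{pivots}. A string of letters is \emph{anchored} if it contains a letter that is not a letter of $\FR^{(0)}$, and the first such letter is a pivot.

\begin{theorem}\label{th:pivot}
Fix any order of the fields of a class, and let $\X=\bigotimes_iM_{\Phi_i}$.
\begin{enumerate}
\item[(a)] For $N\ge4$, a basis of $\B(\X)$ consists of
\begin{itemize}
\item the monomials of theorem~\ref{th:ssyt} for the tower types with $w=0$;
\item those for the tower types in which exactly one field has positive weight and every later field is $\FR^{(0)}$, the field of positive weight being relabelled last;
\item all standard monomials that have a letter of positive weight, and in which the first such letter is followed by an anchored string.
\end{itemize}
\item[(b)] For $N=3$, and for $N=2$ with a matter field, a basis consists of the standard monomials in anchored strings and, if there is no matter field, the admissible monomials of $(\FR^{(0)})^3$.
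\end{enumerate}
\end{theorem}

\begin{proof}
The pivot generates a free submodule $M'\subset M_\Phi$. For a matter field $M'=M_\Phi$. For a gauge field $M'$ is free because $A\mapsto\FL$ is onto at timelike momentum, and $M_F/M'=S_1$ because at $\FL=0$ the Bianchi identity becomes the EOM of $\FR$. A product of modules $M_\Phi$ therefore has a filtration with the quotients
\begin{equation}\label{eq:anch}
S_1\otimes\dots\otimes S_1\otimes M'\otimes M\otimes\dots\otimes M,
\end{equation}
together with $S_1\otimes\dots\otimes S_1$ if it contains no matter field. By lemma~\ref{lem:vanish}(a), the modules~\eqref{eq:anch} are free, and their $\HH_0$ is the direct sum of the anchored strings. For $N=3$ the remaining quotient is free by lemma~\ref{lem:vanish}(b). The bases of the quotients then combine as in eq.~\eqref{eq:ses}, which proves (b).

For (a), first filter $\X$ with the quotients $\bigotimes_i(M_i/M_i^1)$ and
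\begin{equation}
(M_1/M_1^1)\otimes\dots\otimes(M_{i-1}/M_{i-1}^1)\otimes M_i^1\otimes M_{i+1}\otimes\dots\otimes M_N,\qquad i=1,\dots,N .
\end{equation}
The first quotient gives the first family. In the others, apply the previous filtration to the factors after $i$. The pieces with a factor $M'$ give the third family. In the remaining piece all later factors, if any, are $S_1$, and we split $M_i^1$ by lemma~\ref{lem:tower}. The resulting tower types have at most one current, so theorem~\ref{th:ssyt} applies and gives the second family. All pieces are free by lemma~\ref{lem:vanish}(a) or (b), so their bases combine.
\end{proof}

Only the class $F^2D^{\Dm-4}$ is left. The singlets of $S_1\otimes S_1$ are $[12]^2(P^2)^r$, which are total derivatives for $r>0$. This class is thus spanned by its one anchored monomial $\FL\cdot\FL^{(\Dm-4)}$, which is non-zero because it contributes to the two-point function.

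\subsection{F-basis}

For repeated fields, theorem~\ref{th:main} reduces the selection of independent flavor components, the f-basis, to the on-shell problem. In general that problem is solved with the projectors of Ref.~\cite{ABC}. At dimension 9 the following explicit rule suffices.

\begin{lemma}\label{lem:flavor}
Let a tower type contain $m=2$ or $3$ copies of a fermionic tower field, with labels $1,\dots,m$ and flavors $p,r,s$. Choose bases of gauge tensors $T$ and Lorentz structures $B$ with parities $\tau$ and $\beta$ under $(1\,2)$. For $m=3$, group them into one-dimensional representations of the permutation group (singlets) and doublets $\{T_+,T_-\}$, $\{B_+,B_-\}$. The following operators, with all other flavor indices free, are a basis:
\begin{equation*}
\begin{array}{l|l|l}
m=2&\text{every }TB&p\le r\text{ if }\tau\beta=-1,\quad p<r\text{ if }\tau\beta=+1\\
\text{singlet}\times\text{singlet}&TB&p\le r\le s\text{ if }\tau\beta=-1,\quad p<r<s\text{ if }\tau\beta=+1\\
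\text{singlet}\times\text{doublet}&\text{the }TB\text{ with }\tau\beta=+1&p<r,\ p\le s\\
\text{doublet}\times\text{doublet}&T_-B_+&p\le r\\
&T_-B_-&p<r<s
\end{array}
\end{equation*}
For two copies of a bosonic tower field without flavor, one keeps the products that are even under their exchange.
\end{lemma}

\begin{proof}
By Fermi statistics, permuting the flavors of $\mathcal O_{prs}=TB$ is the same as permuting $TB$, times the sign of the permutation. The flavor components of $TB$ therefore span the operators of the representation generated by $TB$, and obey only the relations that annihilate $TB$. In particular $\mathcal O_{rps}=-\tau\beta\,\mathcal O_{prs}$, which gives the first two rows.

In the third row $\mathcal O_{prs}$ is antisymmetric in $p,r$ and has vanishing cyclic sum. The cyclic relation eliminates exactly the components with $s<p<r$.

The product of two doublets is $[3]\oplus[2,1]\oplus[1^3]$. The tensor $T_-B_+$ is odd and has non-zero antisymmetric pairing. It has rank one, so it does not lie in $[1^3]$. It thus generates $[2,1]\oplus[1^3]$, and its only relation is the symmetry in $p,r$. The tensor $T_-B_-$ has non-zero symmetric pairing, so it generates the quotient $[3]$, whose flavor tensor is totally antisymmetric. The last statement is Bose statistics.
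\end{proof}

\section{Dimension-9 Operators in the Green's Basis}\label{sec:nine}

We use the left-handed fields $L,Q,e,u,d$, with hypercharges $-\frac12,\frac16,1,-\frac23,\frac13$. The last three are the fields $e_{\C},u_{\C},d_{\C}$ of Ref.~\cite{RenYu}.

At odd $\Dm$, hypercharge and Lorentz invariance require $(\Delta B-\Delta L)/2$ to be odd~\cite{Kobach}. An operator therefore has at least two fermions. If it has exactly two, they are both leptons or both antileptons, and their hypercharge must be cancelled by at least two Higgs fields. Thus \emph{every SMEFT type of odd dimension has at least four matter fields}, and is covered by theorems~\ref{th:main} and~\ref{th:ssyt}. No such type is self-conjugate, so we list one type from each conjugate pair.

\begin{theorem}\label{th:nine}
The on-shell basis of Ref.~\cite{Li9}, together with the operators of subsections~\ref{sec:four} and~\ref{sec:two} and their Hermitian conjugates, is a Green's basis of the SMEFT at dimension 9. The number of added operators is
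\begin{equation}
\tfrac13\big(1723n_f^4+9n_f^3+386n_f^2+12n_f\big).
\end{equation}
The basis has $560+710=1270$ operators for $n_f=1$, and $90456+47772=138228$ for $n_f=3$.
\end{theorem}

Ref.~\cite{Li9} gives a basis for each tower type with $w=0$. By lemma~\ref{lem:cov} and theorem~\ref{th:main}, it remains to do the same for $w>0$, which requires $n_D\ge1$. Six-fermion operators have no derivative at this dimension, so the next two subsections complete the proof. The counts are collected in table~\ref{tab:stat}.

\begin{table}[htbp]
\centering
$\begin{array}{l|c|c|r|r}
\hline
\text{Class }(+\,{\rm h.c.})&\text{on-shell}&\text{off-shell}&n_f=1&n_f=3\\\hline
\psi^3\psi^\dagger D^3&\frac23(7n_f^4-n_f^2)&\frac23(154n_f^4-n_f^2)&102&8310\\
\psi^3\psi^\dagger FD&56n_f^4+4n_f^3&88n_f^4+4n_f^3&92&7236\\
\psi^4\phi D^2&40n_f^4&112n_f^4&112&9072\\
\psi^2\psi^{\dagger2}\phi D^2&49n_f^4+n_f^3&175n_f^4-n_f^3&174&14148\\
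\psi^3\psi^\dagger\phi^2D&\frac23(146n_f^4+n_f^2)&\frac23(145n_f^4-n_f^2)&96&7824\\\hline
\psi^2\phi^2D^4&3n_f^2+3n_f&36n_f^2+4n_f&40&336\\
\psi^2\phi^2FD^2&27n_f^2-3n_f&53n_f^2-3n_f&50&468\\
\psi^2\phi^4D^2&12n_f^2+2n_f&13n_f^2+3n_f&16&126\\
\psi\psi^\dagger\phi^3D^3&6n_f^2&22n_f^2&22&198\\
\psi\psi^\dagger\phi^3FD&12n_f^2&6n_f^2&6&54\\\hline
\text{Total off-shell}&&&710&47772\\\hline
\end{array}$
\caption{Statistics of the dimension-9 Green's basis, with conjugates counted. The last two columns evaluate the off-shell column. All other classes contain only on-shell operators.}\label{tab:stat}
\end{table}

\subsection{Operators Involving Four Fermions}\label{sec:four}

Up to conjugation, the fermions are three leptons and an antilepton, or two leptons and a quark-antiquark pair, or three quarks and an antilepton. Since $n_D\ge1$ there are at most two Higgs fields, so the hypercharge of the fermions is $0$, $\pm\frac12$ or $\pm1$. Adding up hypercharges gives exactly the types of table~\ref{tab:types}. We label the fermions $1,\dots,4$ in the order written there, and the bosons $5,6$.

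\paragraph{Gauge tensors.}
We lower all $SU(2)_W$ indices with $\epsilon$, and write $(xy)$ for the contraction of the doublets $x$ and $y$. The symmetric pair of indices of $W$ carries the label 5 twice. So does a pair of identical underived Higgs fields. Define
\begin{equation}
\begin{gathered}
t_-(x,y)=(12)(xy),\qquad t_+(x,y)=(1x)(2y)+(2x)(1y),\\
g_\pm=t_\pm(3,5)\,(45),\qquad g_0=(15)(25)(34)+(25)(35)(14)+(35)(15)(24).
\end{gathered}
\end{equation}
The $t_\pm$ are the two invariants of four doublets, and $g_0,g_\pm$ are the three invariants of four doublets and a triplet.

For color, $\delta$, $\lambda^A$ and $\epsilon$ denote the unique invariants of $\mathbf3\otimes\bar{\mathbf3}$, of $\mathbf3\otimes\bar{\mathbf3}\otimes\mathbf8$, and of three triplets or antitriplets. Three antitriplets $1,2,x$ and a gluon have the two invariants
\begin{equation}
c_-=\epsilon(1,2,\lambda^Ax),\qquad c_+=\epsilon(1,x,\lambda^A2)+\epsilon(2,x,\lambda^A1).
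\end{equation}
Under permutations of $1,2,3$, the pairs $t_\pm(3,5)$, $g_\pm$ and $c_\pm$ (with $x=3$) are doublets, and $g_0$ and $\epsilon$ are singlets. A factor $\epsilon$ reverses the parity under $(1\,2)$.

\begin{table}[htbp]
\centering
$\begin{array}{l|l|l|l}
\hline
\text{Class}&\text{Fields}&\text{Gauge tensors}&\text{Operators with }w>0\\\hline
\psi^3\psi^\dagger D^3&LLdu^\dagger&\delta(12)&22n_f^4\\
&ddLQ^\dagger&\epsilon(34)&22n_f^4\\
&ddde^\dagger&\epsilon&\frac13(22n_f^4-n_f^2)\\\hline
\psi^3\psi^\dagger FD&LLdu^\dagger\,(B;W;G)&\delta(12);\ \delta(15)(25);\ \lambda^A(12)&\frac12(33n_f^4+n_f^3)\\
&ddLQ^\dagger\,(B;W;G)&\epsilon(34);\ \epsilon(35)(45);\ c_\pm(34)&22n_f^4+n_f^3\\
&ddde^\dagger\,(B;G)&\epsilon;\ c_\pm&\frac12(11n_f^4+n_f^3)\\\hline
\psi^4\phi D^2&LLLeH&t_\pm(3,5)&\frac13(28n_f^4+2n_f^2)\\
&LLQdH&\delta\,t_\pm(3,5)&28n_f^4\\
&dduLH&\epsilon(45)&14n_f^4\\
&dddLH^\dagger&\epsilon(45)&\frac13(14n_f^4-2n_f^2)\\\hline
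\psi^2\psi^{\dagger2}\phi D^2&LLQ^\dagger u^\dagger H&\delta\,t_\pm(3,5)&25n_f^4\\
&Lde^\dagger u^\dagger H&\delta(15)&25n_f^4\\
&QQL^\dagger d^\dagger H^\dagger&\epsilon\,t_\pm(3,5)&25n_f^4\\
&ddQ^\dagger e^\dagger H&\epsilon(35)&\frac12(25n_f^4-n_f^3)\\\hline
\psi^3\psi^\dagger\phi^2D&LLLL^\dagger HH&g_0,\ g_\pm&\frac12(5n_f^4+n_f^3)\\
&LLQQ^\dagger HH&\delta g_0,\ \delta g_\pm&\frac12(15n_f^4+n_f^3)\\
&QQQL^\dagger H^\dagger H^\dagger&\epsilon g_0,\ \epsilon g_\pm&\frac12(5n_f^4-n_f^3)\\
&LLee^\dagger HH&(15)(25)&\frac12(5n_f^4+n_f^3)\\
&LLuu^\dagger HH,\ LLdd^\dagger HH&\delta(15)(25)&\frac12(5n_f^4+n_f^3)\text{ each}\\
&QQed^\dagger H^\dagger H^\dagger&\epsilon(15)(25)&\frac12(5n_f^4-n_f^3)\\
&LQde^\dagger HH&\delta(15)(25)&5n_f^4\\
&QeuL^\dagger H^\dagger H^\dagger&\delta(15)(45)&5n_f^4\\
&LudQ^\dagger HH&\epsilon(15)(45)&5n_f^4\\
&LLdu^\dagger HH^\dagger&\delta\,t_\pm(5,6)&5n_f^4\\
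&ddLQ^\dagger HH^\dagger&\epsilon(34)(56),\ \epsilon(35)(46)&5n_f^4-n_f^3\\
&ddde^\dagger HH^\dagger&\epsilon(56)&\frac16(5n_f^4-3n_f^3-2n_f^2)\\
&eeud^\dagger H^\dagger H^\dagger,\ ddue^\dagger HH&\text{none}&0\\\hline
\end{array}$
\caption{The four-fermion types with derivatives, without their conjugates. In the last class $w>0$ leaves both Higgs fields underived, so identical ones must form a triplet.}\label{tab:types}
\end{table}

\paragraph{Lorentz structures.}
Place the four fermionic tower fields in slots $i,j,k,l$, with repeated tower fields first, so that their chiralities match a row of eq.~\eqref{eq:lor4} or its mirror image. The mirror image exchanges $\vev{\ }\leftrightarrow[\ ]$ and $\FL\leftrightarrow\FR$. Let ``cyc'' denote the other two cyclic permutations of $i,j,k$. Define
\begin{equation}
Y_-(x)=\vev{ij}\vev{kx},\quad Y_+(x)=\vev{ik}\vev{jx}+\vev{jk}\vev{ix},\quad Z=\vev{ik}\vev{jk}[kl],\quad K_k=\vev{ij}\vev{kl}s_{ij},
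\end{equation}
where $s_{ij}=2p_i\cdot p_j$, and let $K_i,K_j$ be the cyclic images of $K_k$. Scalars are omitted from the rows without $D$:
\begin{equation}\label{eq:lor4}
\begin{array}{l|l|l}
\text{tower class}&\text{doublet}&\text{other structures}\\\hline
\psi^4&Y_\pm(l)&\\
\psi^2\psi^{\dagger2}&&\vev{ij}[kl]\\
\psi^3\psi^\dagger D&&Z\\
\psi^3\psi^\dagger J&Y_\pm(5)[l5]&\\
\psi^3\psi^\dagger\phi D&Y_\pm(5)[l5]&Z+\text{cyc}\\
\psi^4\FL&Y_\pm(5)\vev{l5}&\vev{i5}\vev{j5}\vev{kl}+\text{cyc}\\
\psi^2\psi^{\dagger2}\FL&&\vev{i5}\vev{j5}[kl]\\
\psi^2\psi^{\dagger2}\FR&&\vev{ij}[k5][l5]\\
\psi^4D^2&K_i-K_j,\quad 2K_k-K_i-K_j&K_i+K_j+K_k\\
\psi^2\psi^{\dagger2}D^2&&\vev{ij}[kl]s_{ij},\quad\vev{ij}[kl](s_{ik}-s_{jk})
\end{array}
\end{equation}
The class $\psi^4\FR$ has no singlet.

The first eight rows are the admissible monomials of theorem~\ref{th:ssyt}, recombined by the Schouten identity. For $Z$ we also use momentum conservation, which makes it totally symmetric in $i,j,k$ when $p_5=0$. Thus $Z+\text{cyc}$ equals $3Z$ modulo the doublet. The last two classes have three and two admissible monomials. The listed structures are independent because $K_i:K_j:K_k=s_{jk}^2:s_{ki}^2:s_{ij}^2$ on four-particle kinematics, where the only relation is $s_{ij}+s_{jk}+s_{ki}=0$. All parities under $i\leftrightarrow j$ can be read off. When $i,j,k$ have the same chirality, the entries of the last column are singlets.

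\paragraph{The operators.}
For each type in table~\ref{tab:types}:
\begin{enumerate}
\item Take every assignment of tower fields with $1\le w\le n_D$, up to permutations of identical fields. Give equal tower fields the lowest labels.
\item Multiply the gauge tensors of the type by the structures in eq.~\eqref{eq:lor4} with $n_D-w$ momenta.
\item Keep the products and flavor components given by lemma~\ref{lem:flavor}. If no tower field is repeated, keep all of them.
\end{enumerate}
For example, $d^3e^\dagger HH^\dagger D$ has the fermion weights $(0001)$ and $(0010)$, which give
\begin{equation}
\begin{aligned}
&\epsilon_{abc}\,(d_p^ad_r^b)\,(d_s^c\,i\sigma^\mu D_\mu e_t^\dagger)\,H^\dagger H,&&p<r,\ p\le s,\\
&\epsilon_{abc}\,(d_p^ad_r^b)\,(e_t^\dagger\,i\bar\sigma^\mu D_\mu d_s^c)\,H^\dagger H,&&p<r,
\end{aligned}
\end{equation}
where the parentheses indicate spinor contractions.

\paragraph{Counting.}
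Let $\chi_B$ be the character of all Lorentz structures with $w>0$, evaluated on the permutations $1$, $(1\,2)$ and, where it applies, $(1\,2\,3)$. Only assignments fixed by a permutation contribute to its trace. With braces listing the non-zero fermion weights, eq.~\eqref{eq:lor4} gives
\begin{equation}\label{eq:char}
\begin{array}{l|l|l}
\text{class}&\text{contributions}&\chi_B\\\hline
\psi^3\psi^\dagger D^3&\{1\}\,(9,-1,0),\ \{2\}\,(4,2,1),\ \{11\}\,(6,2,0),&(44,0,-1)\\
&\{3\}\,(5,-1,-1),\ \{21\}\,(15,-1,0),\ \{111\}\,(5,-1,-1)&\\
\psi^3\psi^\dagger FD&\{1\}\,(9,1,0),\ J\,(2,0,-1)&(11,1,-1)\\
\psi^4\phi D^2&\{1\}\,(12,2,0),\ \{2\}\,(8,0,-1),\ \{11\}\,(6,-2,0),\ \phi^{(2)}\,(2,0,-1)&(28,0,-2)\\
\psi^2\psi^{\dagger2}\phi D^2&\{1\}\,(12,2),\ \{2\}\,(4,-2),\ \{11\}\,(8,0),\ \phi^{(2)}\,(1,-1)&(25,-1)\\
\psi^3\psi^\dagger\phi^2D&\{1\}\,(5,-1,-1)&(5,-1,-1)
\end{array}
\end{equation}
Let $(\chi_1,\chi_2,\chi_3)$ be the product of $\chi_B$ with the character of the gauge tensors. A type with no, two or three identical fermions has respectively
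\begin{equation}\label{eq:count}
\chi_1n_f^4,\qquad\tfrac12(\chi_1n_f^4-\chi_2n_f^3),\qquad\tfrac16(\chi_1n_f^4-3\chi_2n_f^3+2\chi_3n_f^2)
\end{equation}
operators. This is the last column of table~\ref{tab:types}.

\subsection{Operators Involving Two Fermions}\label{sec:two}

Hypercharge allows $L^2H^2$, $Le^\dagger H^3$ and $e^{\dagger2}H^4$, multiplied by derivatives, field strengths and pairs $HH^\dagger$. The types with derivatives are
\begin{equation}
L^2H^2D^4,\quad L^2H^2FD^2,\quad L^2H^3H^\dagger D^2,\quad Le^\dagger H^3D^3,\quad Le^\dagger H^3FD,\quad Le^\dagger H^4H^\dagger D,\quad e^{\dagger2}H^4D^2,
\end{equation}
with $F=B,W$. The last two types and $Le^\dagger H^3BD$ have no operator with $w>0$. In each case the underived fields $H$ are totally symmetric, and carry more isospin than the other fields can cancel.

\paragraph{Types $L^2H^2D^4$ and $L^2H^2FD^2$.}
Label the leptons $1,2$, the Higgs fields $3,4$, and the gauge field $5$. Signs in brackets are the parities under $(1\,2)$ and $(3\,4)$. The gauge tensors are
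\begin{equation}
\begin{aligned}
\text{no gauge field, or }B:&\quad t_+(3,4)\ [+,+],\qquad t_-(3,4)\ [-,-],\\
W:&\quad g_-\ [-,+],\qquad(15)(25)(34)\ [+,-],\qquad g_++(3\leftrightarrow4)\ [+,+].
\end{aligned}
\end{equation}
Put the leptons in slots $i,j$, and define $v=\langle i|p_3-p_4|j]$, $y_x=\vev{ij}\vev{x5}[x5]$ and $z_x=(\vev{ix}\vev{j5}+\vev{jx}\vev{i5})[x5]$. Recombining the admissible monomials as before gives, up to mirror images,
\begin{equation}\label{eq:lor2}
\begin{array}{l|l}
\text{tower class}&\text{structures}\\\hline
\psi^2\phi^2&\vev{ij}\ [-,+]\\
\psi\psi^\dagger\phi^2D&v\ [\cdot,-]\\
\psi^2\phi^2D^2&\vev{ij}s_{ij}\ [-,+],\quad\vev{ij}(s_{i3}-s_{i4})\ [+,-]\\
\psi\psi^\dagger\phi^2D^3&v\,s_{ij}\ [\cdot,-],\quad v\,(s_{i3}-s_{i4})\ [\cdot,+]\\
\psi^2\phi^2\FL&\vev{i5}\vev{j5}\ [+,+]\\
\psi\psi^\dagger\phi^2\FL D&\vev{i5}\langle5|p_3\pm p_4|j]\ [\cdot,\pm]\\
\psi\psi^\dagger\phi^2J&\vev{i5}[j5]\ [\cdot,+]\\
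\psi^2\phi^2JD&y_3\pm y_4\ [-,\pm],\quad z_3\pm z_4\ [+,\pm]
\end{array}
\end{equation}
The class $\psi^2\phi^2\FR$ has no singlet. The operators are the products selected by lemma~\ref{lem:flavor}, for the following weights $(w_1w_2|w_3w_4)$ and $(w_1w_2|w_3w_4|w_5)$:
\begin{equation}
\begin{array}{l|l}
L^2H^2D^4&\text{number for each}\\\hline
(10|00),(20|00),(00|20)&2n_f^2\\
(10|20),(20|20)&2n_f^2\\
(11|00)&n_f^2+n_f\\
(30|00),(21|00),(40|00)&n_f^2\\
(31|00),(11|20),(00|40)&n_f^2\\
(22|00),(00|22)&\frac12(n_f^2+n_f)
\end{array}
\qquad
\begin{array}{l|l}
L^2H^2FD^2&\text{number for each}\\\hline
(00|00|1)&5n_f^2\\
(10|00|0)&10n_f^2\\
(10|00|1),(20|00|0)&3n_f^2\\
(11|00|0),(00|00|2)&\frac12(3n_f^2-n_f)\\
(00|20|0)&\frac12(5n_f^2-n_f)
\end{array}
\end{equation}
The numbers on the right include both gauge fields and both of their chiralities. The totals are $18n_f^2+2n_f$ and $\frac12(53n_f^2-3n_f)$.

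\paragraph{Type $L^2H^3H^\dagger D^2$.}
Let $x,y$ be the lepton doublets, with their spinor indices contracted. If the three fields $H$ are identical there is one gauge tensor, $I_0$. If one of them is replaced by another doublet $K$, there are three:
\begin{equation}
\begin{aligned}
I_0&=(xH)(yH)\,H^\dagger H,&I_1&=(xH)(yH)\,H^\dagger K,\\
I_2&=[(xH)(yK)+(xK)(yH)]\,H^\dagger H,&I_3&=(xy)(HK)\,H^\dagger H .
\end{aligned}
\end{equation}
At $w=2$ no momentum is left. At $w=1$ the structures $\langle i|p_m|j]$, with $m$ running over the three fields $H$, are a basis. The operators are therefore
\begin{equation}
\begin{array}{l|l|l}
(x,y)&\text{operators}&\text{flavors}\\\hline
(L_p,L_r)&I_0\text{ with }H^\dagger\to H^{\dagger(2)};\quad I_1,I_2\text{ with }K=H^{(2)}&p\le r\\
(L_p,L_r)&I_3\text{ with }K=H^{(2)}&p<r\\
(L_p^{(1)},L_r^{(1)})&I_0&p\le r\\
(L_p,L_r^{(2)})&I_0&\text{all}\\
(L_p,\sigma^\mu L_r^{(1)})&I_1,I_2,I_3\text{ with }K=D_\mu H&\text{all}
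\end{array}
\end{equation}
Their number is $\frac12(13n_f^2+3n_f)$.

\paragraph{Types $Le^\dagger H^3D^3$ and $Le^\dagger H^3WD$.}
Let $\Sigma$, $\Sigma^\mu$ and $\Sigma^{\mu\nu}$ be the scalar, vector and tensor bilinears of $L_p^{(w_1)}$ and $e_r^{\dagger(w_2)}$. They are $SU(2)_W$ doublets. Write $W_{\mu\nu}=W^I_{\mu\nu}\tau^I$, and similarly for its current $J_\mu$. The operators, with all flavors free, are
\begin{equation}\label{eq:LeH}
\begin{array}{l|l}
(w_1w_2)&\text{operators}\\\hline
(10),(01)&(\Sigma D_\mu H)(HD^\mu H),\quad(\Sigma^{\mu\nu}H)(D_\mu HD_\nu H),\\
&(\Sigma H)(HH^{(2)}),\quad(\Sigma^{\mu\nu}H)(HW_{\mu\nu}H)\\
(20),(11),(02)&(\Sigma^\mu H)(HD_\mu H)\\
(00)&(\Sigma^\mu H^{(2)})(HD_\mu H),\quad(\Sigma^\mu H)(HD_\mu H^{(2)}),\quad(\Sigma^\mu H)(HJ_\mu H)
\end{array}
\end{equation}
To derive this list, consider first $\psi^2\phi^3D^2$. Its admissible monomials are $\vev{12}\vev{ab}[ab]$ and $\vev{1a}\vev{2b}[ab]$, with $a<b$ Higgs labels. The two derivatives are thus contracted with each other or with $\Sigma^{\mu\nu}$. The differentiated doublets then form a triplet or a singlet, and each case has one gauge tensor.

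For $\psi\psi^\dagger\phi^3D$, the three structures $\langle1|p_a|2]$ sum to zero. They form a doublet under permutations of the Higgs fields, and so do the gauge tensors. The product has one invariant if the three Higgs fields are identical, and two if one of them is $H^{(2)}$.

Each remaining tower type has one Lorentz structure and one gauge tensor, except those with three underived $H$ and no $W$, which vanish. This gives $11n_f^2$ operators without $W$ and $3n_f^2$ with it, and completes the proof of theorem~\ref{th:nine}.

\subsection{Cross-checks}

The total number of operators can be found without the towers. For a type with $m$ matter fields, separate their total momentum from their relative momenta. Lemma~\ref{lem:vanish}(a) then gives
\begin{equation}
\HH_0(\X)\cong{\rm Sym}(\C^4\otimes U)\otimes(\text{matter spins})\otimes M_F^{\otimes(N-m)},
\end{equation}
where $U$ is the standard $(m-1)$-dimensional representation of the permutations of the matter fields. The singlets follow from the Cauchy formula. In $\psi^3\psi^\dagger D^3$, for example, the partitions $[3]$, $[2,1]$ and $[1^3]$ give $10\cdot2+8\cdot3+1\cdot2=46$ singlets.

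For the first four classes of eq.~\eqref{eq:char}, the full characters found in this way are $(46,0,-2)$, $(18,2,0)$, $(38,0,-1)$ and $(32,0)$. Subtracting $\chi_B$ and using eq.~\eqref{eq:count} gives the on-shell column of table~\ref{tab:stat}. For the other six rows of that table, the direct count including conjugates gives
\begin{equation}
194n_f^4,\quad39n_f^2+7n_f,\quad80n_f^2-6n_f,\quad25n_f^2+5n_f,\quad28n_f^2,\quad18n_f^2 .
\end{equation}
Subtracting the off-shell column again leaves the on-shell column. All ten on-shell entries agree with Ref.~\cite{Li9}.

At dimension 8 we can compare with Ref.~\cite{RenYu} beyond eq.~\eqref{eq:example}. For $\psi^4D^2$, the weights $\{1\},\{2\},\{11\}$ give $4+8+6=18$ off-shell structures against 3 on-shell ones. For $\psi^2\psi^{\dagger2}D^2$ they give $4+4+8=16$ against 2. These are the ratios $102:17$ and $348:\frac{87}{2}$ of the $n_f^4$ coefficients found there.

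\section{Conclusion}\label{sec:con}

We have shown that an off-shell field can be traded for a tower of massless on-shell fields, and that this is compatible with IBP for all operators with at least four fields. The Green's basis is then obtained in three steps:
\begin{itemize}
\item Assign weights to the fields of a type.
\item Write down the admissible monomials that contain every current. With fewer than three matter fields, use theorem~\ref{th:pivot} instead.
\item Attach the gauge tensors and select the independent flavor components.
\end{itemize}
The Lorentz structures are given in closed form at every dimension. At dimension 9 in the SMEFT we carried out all three steps, and found 1270 operators for one generation and 138228 for three.

For general patterns of repeated fields the last step still needs projectors, as it does on shell. We also worked in exactly four dimensions, so the evanescent operators of dimensional regularization are not included.

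\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. Lett. 43 (1979) 1566.
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, arXiv:1008.4884.
\bibitem{Lehman} L.~Lehman, arXiv:1410.4193.
\bibitem{LiaoMa7} Y.~Liao and X.-D.~Ma, arXiv:1607.07309.
\bibitem{Li8} H.-L.~Li, Z.~Ren, J.~Shu, M.-L.~Xiao, J.-H.~Yu and Y.-H.~Zheng, arXiv:2005.00008.
\bibitem{Murphy} C.~W.~Murphy, arXiv:2005.00059.
\bibitem{Li9} H.-L.~Li, Z.~Ren, M.-L.~Xiao, J.-H.~Yu and Y.-H.~Zheng, Phys. Rev. D 104 (2021) 015025, arXiv:2007.07899.
\bibitem{LiaoMa9} Y.~Liao and X.-D.~Ma, JHEP 11 (2020) 152, arXiv:2007.08125.
\bibitem{Harlander} R.~V.~Harlander, T.~Kempkens and M.~C.~Schaaf, arXiv:2305.06832.
\bibitem{HM} B.~Henning and T.~Melia, arXiv:1902.06754.
\bibitem{ABC} H.-L.~Li, Z.~Ren, M.-L.~Xiao, J.-H.~Yu and Y.-H.~Zheng, JHEP 04 (2022) 140, arXiv:2201.04639.
\bibitem{Gherardi} V.~Gherardi, D.~Marzocca and E.~Venturini, arXiv:2003.12525.
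\bibitem{Zhang} D.~Zhang, arXiv:2306.03008.
\bibitem{LRY} X.-X.~Li, Z.~Ren and J.-H.~Yu, arXiv:2307.10380.
\bibitem{Chala} M.~Chala, \'A.~D\'iaz-Carmona and G.~Guedes, JHEP 05 (2022) 138, arXiv:2112.12724.
\bibitem{RenYu} Z.~Ren and J.-H.~Yu, JHEP 02 (2024) 134, arXiv:2211.01420.
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, JHEP 10 (2017) 199, arXiv:1706.08520.
\bibitem{Fonseca} R.~M.~Fonseca, Phys. Rev. D 101 (2020) 035040, arXiv:1907.12584.
\bibitem{Cao} W.~Cao, F.~Herzog, T.~Melia and J.~Roosmale Nepveu, arXiv:2105.12742.
\bibitem{Esser} F.~Esser, L.~Gr\'af and C.~Hati, arXiv:2602.18395.
\bibitem{Dong} Z.-Y.~Dong, T.~Ma and J.~Shu, arXiv:2103.15837; Z.-Y.~Dong, T.~Ma, J.~Shu and Y.-H.~Zheng, arXiv:2202.08350.
\bibitem{Graf} L.~Gr\'af, B.~Henning, X.~Lu, T.~Melia and H.~Murayama, arXiv:2211.06275.
\bibitem{Ni} Y.-H.~Ni, H.~Sun, Y.-N.~Wang, C.~Wu and J.-H.~Yu, arXiv:2609.11767.
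\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Phys. Rept. 338 (2000) 439, arXiv:hep-th/0002245.
\bibitem{Sun} H.~Sun, M.-L.~Xiao and J.-H.~Yu, JHEP 05 (2023) 043, arXiv:2206.07722.
\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995), chapters 17--19.
\bibitem{Fulton} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press (1997), chapters 8 and 9.
\bibitem{Stembridge} J.~R.~Stembridge, J. Combin. Theory A 46 (1987) 79.
\bibitem{Kobach} A.~Kobach, arXiv:1604.05726.
\end{thebibliography}

\end{document}
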